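# The Sample Complexity of Finding Stationary Points in Polynomial Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\tilde\Omega(\delta^{-1}\epsilon^{-3})$ samples are needed to find a $(\delta,\epsilon)$-Goldstein stationary point of an expected Lipschitz loss, even when every sampled loss is revealed in full and computation is unlimited. The bound holds already in dimension polynomial in $1/\delta$ and $1/\epsilon$, and single-pass algorithms match it up to logarithms. We obtain similarly tight bounds for $(\lambda,\epsilon)$-stationarity and for smooth objectives. In any prescribed dimension $d$, we show that the number of samples grows polynomially with $d$ until it reaches the single-pass rate. The proof hides the topological defects of a continuous tracing argument inside a Brouwer fixed point problem.

## 1 Introduction

We study the task of finding a stationary point of a population loss $f=\mathbb E[F]$ on $\mathbb R^d$, given independent draws of a random loss $F$ that may be neither smooth nor convex. For Lipschitz losses, the standard target since Zhang et al. (2020) is a $(\delta,\epsilon)$-Goldstein stationary point.

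The number of *gradient queries* this takes is well understood. Cutkosky et al. (2023) showed that it is $\Theta(\delta^{-1}\epsilon^{-3})$ for stochastic gradients. Kornowski (2026) proved that exact gradients do not improve this rate for zero-respecting algorithms. For smooth objectives the rate is $\Theta(\epsilon^{-4})$, or $\Theta(\epsilon^{-3})$ under mean-squared smoothness (Ghadimi and Lan, 2013; Fang et al., 2018; Arjevani et al., 2023).

In learning, however, the scarce resource is often data, and a sample can be revisited at will. The lower bounds above do not apply to this situation, since they rely on a loss being visible only near the queried points. Kornowski's instance, for example, is solved from one sample if that sample is seen in full. Arjevani et al. (2023) allow many queries per sample, but in a single round and in a dimension that grows with their number. Q. Chen et al. (2026) allow persistent reuse, but count queries.

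Foster et al. (2019) studied the *global* model, in which each sampled function is revealed entirely. They showed that $\tilde\Theta(\epsilon^{-2})$ samples are necessary and sufficient for smooth convex losses, and left the nonconvex case open. Upper bounds for that case come from single-pass methods, from uniform estimation at a cost of $\tilde O(d/\epsilon^2)$, and from stability (e.g., H. Chen et al., 2026). We know of no published lower bound beyond the convex one. This raises the following question:

> *How many samples does it take to find a stationary point of a nonconvex population loss? Can unlimited reuse of the data beat a single pass, or at least make the price of the dimension logarithmic?*

We answer the second question negatively, and thereby settle the first up to logarithms once the dimension is polynomially large. Table 1 summarizes the rates. We also prove a bound for each fixed dimension. It shows that the sample complexity is $\epsilon^{-2}\min\{N,d\}^{\Theta(1)}$ up to logarithms, where $N$ is the number of descent steps that the initial gap allows.

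| Setting | Gradient queries | Samples, previous lower bound | Samples, polynomial dimension |
|---|---|---|---|
| Lipschitz, Goldstein | $\Theta(\delta^{-1}\epsilon^{-3})$ | $\Omega(\epsilon^{-2})$ | $\tilde\Theta(\delta^{-1}\epsilon^{-3})$ |
| Smooth | $\Theta(\epsilon^{-4})$ | $\Omega(\epsilon^{-2})$ | $\tilde\Theta(\epsilon^{-4})$ |
| Mean-squared smooth | $\Theta(\epsilon^{-3})$ | $\Omega(\epsilon^{-2})$ | $\tilde\Theta(\epsilon^{-3})$ |

*Table 1: Worst-case complexities, with other parameters suppressed. The lower bounds in the last column are proved here.*

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$ and $[z]_+=\max\{z,0\}$. The Euclidean norm is $\|\cdot\|$, the unit ball of $\mathbb R^m$ is $\mathbb B^m$, and $\mathbb B(x,r)$ is a closed ball. The letters $c,C$ denote positive absolute constants that may change between occurrences. A function is $H$-smooth if its gradient is $H$-Lipschitz.

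**Nonsmooth optimization.** Let $\partial f$ be the Clarke subdifferential, and let $\partial_\delta f(x)=\mathrm{conv}\bigcup_{y\in\mathbb B(x,\delta)}\partial f(y)$ (Goldstein, 1977).

**Definition 2.1.** A point $x$ is *$(\delta,\epsilon)$-Goldstein stationary* if $\mathrm{dist}(0,\partial_\delta f(x))\le\epsilon$. It is *$(\lambda,\epsilon)$-stationary* (Zhang and Cutkosky, 2024) if
$$\mathcal P_\lambda f(x):=\inf\big\{\|\mathbb E g\|+\lambda\,\mathbb E\|y-x\|^2\big\}\le\epsilon,$$
where the infimum is over random $y$ and $g\in\partial f(y)$.

Following Kornowski (2026), we omit the requirement $\mathbb Ey=x$, which only strengthens a lower bound. If $f$ is $H$-smooth, then
$$\mathrm{dist}(0,\partial_\delta f(x))\ge\|\nabla f(x)\|-H\delta,\qquad \mathcal P_\lambda f(x)\ge\|\nabla f(x)\|-\frac{H^2}{4\lambda}.\tag{1}$$
The second inequality uses $Hz\le H^2/(4\lambda)+\lambda z^2$.

**Algorithms.** A *problem* is a finitely supported distribution over losses $F:\mathbb R^d\to\mathbb R$. Its objective is $f=\mathbb E[F]$ and its *gap* is $f(0)-\inf f$. An *estimator* is any measurable, possibly randomized, map from $n$ i.i.d. losses to a point $\hat x$. This includes multi-pass methods, empirical risk minimization, and exhaustive search.

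## 3 Main Results

Our main result concerns Goldstein stationarity and its relaxation.

**Theorem 3.1.** *There is an absolute constant $C$ such that the following holds. Suppose $N:=\Delta/(\delta\epsilon)\ge C$ and $\epsilon\le L/\log^CN$. For some $d\le N^CL^2/\epsilon^2$ and every estimator using*
$$n\le\frac{\Delta L^2}{\delta\epsilon^3\log^CN}$$
*samples, there is a problem on $\mathbb R^d$ with $L$-Lipschitz losses and gap at most $\Delta$ on which, with probability at least $3/4$, the output is not $(\delta,\epsilon)$-Goldstein stationary.*

*The same holds for $(\lambda,\epsilon)$-stationarity, with $N:=\Delta\sqrt\lambda/\epsilon^{3/2}$ and $n\le\Delta L^2\sqrt\lambda/(\epsilon^{7/2}\log^CN)$.*

Up to the logarithm, these bounds are attained by the algorithms of Cutkosky et al. (2023) and Zhang and Cutkosky (2024), which evaluate one gradient per sample.

The proof, given in Section 4, has three ingredients.

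The first is a tracing game, inspired by fingerprinting attacks on adaptive data analysis (Hardt and Ullman, 2014; Steinke and Ullman, 2015; Dwork et al., 2015). At each stage the estimator must report a hidden vector. An accurate report correlates with the noise of some sample, and that sample is uninformative at later stages, so each stage uses up a sample. Unlike those attacks, ours cannot rely on a secretive adversary, because the estimator sees every branch of the game. Nissim et al. (2023) discuss a closely related difficulty. Our samples therefore accuse themselves, by comparing their own scores with scores the estimator is forced to declare.

The second ingredient keeps the dimension polynomial. The next hidden vector must vary continuously with the history, yet be independent for distant histories. One can arrange this with several partitions of the history space $\mathbb R^D$ into small cells, each partition having its own coordinates, provided every history lies well inside some cell. By Lebesgue's covering theorem this takes more than $D$ partitions, so the dimension would multiply at every stage. We use only $O(n^2)$ partitions, whatever $D$ is. Uncovered histories must then exist, but finding one requires solving a Brouwer problem that $n$ samples do not determine. This builds on the path construction of Hirsch et al. (1989). It is related in spirit to the hiding of forced critical points by Fearnley et al. (2023), and to the approximate Sperner problem of Gao et al. (2024).

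The third ingredient turns any sequential system of equations into a smooth objective with polylogarithmic overhead. We embed histories so that old decisions become progressively harder to change, with weights similar to those in Hilbert embeddings of trees (Bourgain, 1986; Tessera, 2011). Eight copies of the system are built up and faded out in rotation. Fading out a copy that contains many errors is always a descent direction.

The hard losses are smooth, and we obtain Theorem 3.1 from the following result.

**Theorem 3.2.** *There is an absolute constant $C$ such that the following holds. Suppose $N:=\Delta H/\epsilon^2\ge C$ and $\epsilon\le L/\log^CN$. For some $d\le N^CL^2/\epsilon^2$ and every estimator using $n\le\Delta HL^2/(\epsilon^4\log^CN)$ samples, there is a problem on $\mathbb R^d$ with $L$-Lipschitz losses, $H$-smooth objective and gap at most $\Delta$ on which $\Pr[\|\nabla f(\hat x)\|\ge3\epsilon]\ge3/4$.*

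*Moreover, $\mathbb E\|\nabla F(x)-\nabla F(y)\|^2\le\bar H^2\|x-y\|^2$ for all $x,y$, where $\bar H=HL/\epsilon$.*

This matches SGD. In terms of $\bar H$ the bound is $\tilde\Omega(\Delta\bar HL/\epsilon^3)$, which matches the method of Fang et al. (2018). Finally, we fix the dimension and use the bounded variance model of Foster et al. (2019).

**Theorem 3.3.** *There is an absolute constant $C$ such that the following holds. Suppose $N_d:=\min\{\Delta H/\epsilon^2,\ d^{1/C}\}\ge C$ and $\epsilon\le\sigma/\log^CN_d$. For every estimator using $n\le\sigma^2N_d/(\epsilon^2\log^CN_d)$ samples, there is a problem on $\mathbb R^d$ with $\sup_x\mathbb E\|\nabla F(x)\|^2\le\sigma^2$, $H$-smooth objective and gap at most $\Delta$ on which $\Pr[\|\nabla f(\hat x)\|\ge3\epsilon]\ge3/4$.*

Conversely, $O(\sigma^2\epsilon^{-2}d\log N)$ samples suffice, where $N=\Delta H/\epsilon^2$. Indeed, an $\epsilon/4$-stationary point lies within distance $O(\Delta/\epsilon)$ of the origin, and the gradient can be estimated by median-of-means on an $\epsilon/(4H)$-net of that ball. Theorem 3.3 shows that this polynomial dependence on $d$ cannot be made polylogarithmic. By (1), the same conclusion holds for Goldstein stationarity.

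## 4 Proofs

Auxiliary notation is local to each subsection.

### 4.1 From triangular systems to objectives

A *history* is a tuple $a=(a_1,\dots,a_T)\in\mathcal A:=(\mathbb B^m)^T$. We use the Euclidean norm $|a|^2=\sum_j4^{-j}\|a_j\|^2$, for which $\mathcal A$ has diameter at most $2$. A *system* $U$ consists of maps $U_j:\mathcal A\to\mathbb B^m$, $j\in[T]$, such that $U_j(a)$ depends only on $a_1,\dots,a_{j-1}$ and
$$\|U_j(a)-U_j(b)\|\le2^j|a-b|.$$
Given a finitely supported distribution over systems, call $a$ *$\gamma$-wrong* if there are $\bar U_1,\dots,\bar U_T\in\mathbb B^m$ with
$$\mathbb E\|U_j(a)-\bar U_j\|\le\gamma^3\ \text{ for all }j,\qquad\sum_j\|a_j-\bar U_j\|\ge\gamma T.$$

**Proposition 4.1.** *Let $1/T\le\gamma\le c$ and $\Gamma=(\gamma^{-1}\log T)^C$. For some $d_0\le(mT)^C$, one can assign a function $F_U:\mathbb R^{d_0}\to[0,\infty)$ to each system, and eight histories to each point of $\mathbb R^{d_0}$, so that:*

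1. *$F_U$ is $\Gamma$-Lipschitz and $\Gamma$-smooth, and $F_U(0)\le CT$.*
2. *For every finitely supported distribution over systems, $\|\nabla\mathbb E F_U\|\ge1/\Gamma$ at each point whose eight histories are all $\gamma$-wrong.*

**The embedding.** There is a map $\phi$ from $(\mathbb R^{mT},|\cdot|)$ to a unit sphere of dimension $(mT)^{O(1)}$ whose first and second derivatives have norm at most $2$, and which satisfies
$$\|\phi(a+u)-\phi(a)\|\ge\tfrac13\min\{|u|,1\}\qquad\text{for }|u|\le2^{T+5}.$$
To see this, take the random features $\phi(a)=k^{-1/2}(\cos\langle g_i,a\rangle,\sin\langle g_i,a\rangle)_{i\le k}$ of Rahimi and Recht (2007), with $k=(mT)^C$ and $g_i$ standard Gaussian for the inner product of $|\cdot|$. Apply Chebyshev's inequality to the entries of the moment tensors. With probability at least $0.9$, for all unit $u$, the empirical second moment of $\langle g_i,u\rangle$ is in $[1/2,2]$ and the fourth is at most $4$. This bounds the derivatives. Since $2-2\cos z\ge z^2-z^4/12$, it also gives the lower bound for $|u|\le1$. For larger $u$, use $\mathbb E\cos\langle g_i,u\rangle\le e^{-1/2}$, Hoeffding's inequality and a net.

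Let $\omega(u)=e^{2u}$ for $u\le0$ and $\omega(u)=\sqrt{1+4u}$ for $u\ge0$. For a *depth* $t\in\mathbb R$, put
$$\mathcal E(a,t)=\big(\omega_k\,\phi(2^ka)\big)_{k=-T}^{T+4},\qquad\omega_k=\omega(t-k),\qquad\kappa_k=\frac{\omega'(t-k)}{\omega(t-k)}=\frac2{\max\{1,\omega_k^2\}}.$$
We have $\sum_k\omega'(t-k)^2\le\Lambda^2$ with $1\le\Lambda=O(\sqrt{\log T})$, and $\sum_k\omega''(t-k)^2\le C$ almost everywhere. So $\|\partial_t\mathcal E\|\le\Lambda$, and $\partial_t\mathcal E$ is $C$-Lipschitz in $t$. Writing $\bar t=\max\{t,-T\}$ and using $16<e^4$,
$$\|D_a\mathcal E\|,\ \|D_a\partial_t\mathcal E\|\le C2^{\bar t},\qquad\|D_a^2\mathcal E\|\le C4^{\bar t}.\tag{2}$$
Furthermore,
$$\|\mathcal E(a,t)-\mathcal E(b,t)\|\ge c\log(1+2^t|a-b|)\qquad\text{for }-T\le t\le T+4.\tag{3}$$
If $2^t|a-b|\le2$, the level $k=\lfloor t\rfloor$ gives (3). Otherwise, use the levels $k\le t$ with $2^k|a-b|\ge1$, whose squared weights sum to $\Omega(\log^2(2^t|a-b|))$.

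**The objective.** Let $s(u)=3u^2-2u^3$ on $[0,1]$, extended by $0$ on the left and $1$ on the right. Note that $s'\le\min\{3/2,\,6\sqrt s\}$. Define
$$\ell_j(a)=\|a_j-U_j(a)\|,\qquad\Psi(a,t)=\sum_{j=1}^Ts(t-j)\,\ell_j(a).$$
Then $0\le\partial_t\Psi\le3$, and $\ell_j\in[0,2]$ is $2^{j+1}$-Lipschitz. For $t\le T+4$, inequality (3) gives
$$|\Psi(a,t)-\Psi(b,t)|\le2\sum_{1\le j<t}\min\{1,2^j|a-b|\}\le C\|\mathcal E(a,t)-\mathcal E(b,t)\|.\tag{4}$$
The outer inequality persists for larger $t$, because its left side is constant there and its right side increases.

Let $T'=T+2$. Define $4T'$-periodic functions $(t^*,\beta)$ of a *clock* $\theta$. On four consecutive intervals of length $T'$, each parametrized by $u\in[0,1]$, they equal
$$(T's(u),\,1),\qquad(T',\,1-s(u)),\qquad(T'-T's(u),\,0),\qquad(0,\,s(u)).$$
For a large absolute constant $M$, let
$$G(x,t,\theta)=4|t-t^*(\theta)|+\min_{a\in\mathcal A}\big\{\beta(\theta)\Psi(a,t)+M\|x-\mathcal E(a,t)\|\big\},\qquad F_U^\circ=\sum_{i=1}^8G\big(x^i,t^i,\theta+\tfrac{iT'}2\big).$$
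This is a function of $(x^1,t^1,\dots,x^8,t^8,\theta)$, and we call its summands *slots*. It is nonnegative, $O(\Lambda)$-Lipschitz, and $O(T)$ at the origin. The history assigned to slot $i$ is the lexicographically first minimizer of $\|x^i-\mathcal E(a,t^i)\|$, which does not depend on $U$.

Let $\bar x_k$ be the projection of the level $x_k$ onto the ball of radius $\omega_k$. For $\rho=x-\mathcal E(a,t)$, we will use the decomposition
$$\rho_k=(\bar x_k-\mathcal E_k)+(x_k-\bar x_k),\qquad\langle\bar x_k-\mathcal E_k,\ x_k-\bar x_k\rangle\ge0.\tag{5}$$

**Lemma 4.2.** *Suppose $t\le T+3$ and $R:=\min_a\|x-\mathcal E(a,t)\|\ge\gamma^3$. There is a direction $(\dot x,\dot t)$ of norm $O(\Lambda)$, with $\dot t\in\{0,-1\}$, along which $\|x-\mathcal E(a,t)\|$ has derivative at most $-c$ for every $a$ with $\|x-\mathcal E(a,t)\|\le1.01R$.*

*Proof.* Let $a^0$ attain $R$. Put $e=x-\mathcal E(a^0,t)$, $\rho=x-\mathcal E(a,t)$ and $v=e-\rho$, so that $\|v\|\le3R$. Fix a small constant $c_1$.

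Suppose first that $R\le c_1$ or $t\le-T$. We claim that $\|v\|\le R/2$. If $t\le-T$, this follows from $\|v\|\le C2^{-T}$. Otherwise (3) gives $2^t|a-a^0|\le C\|v\|$. By (2), the image of the midpoint of $a$ and $a^0$ is then within $C\|v\|^2\le R/50$ of the midpoint of their images. If $\|v\|>R/2$, the latter is at distance
$$\sqrt{(R^2+\|\rho\|^2)/2-\|v\|^2/4}<0.98R$$
from $x$, which contradicts the minimality of $R$. Given the claim, the direction $\dot x=-e/R$, $\dot t=0$ has derivative $-\langle\rho,e\rangle/(R\|\rho\|)\le-0.4$.

Now suppose $R>c_1$ and $t>-T$. By (3), $2^t|a-a^0|\le e^{CR}$. Call a level *old* if $t-k\ge C_1R$, and *young* otherwise. For a large constant $C_1$,
$$\|v_{\rm old}\|^2\le4e^{2CR}\sum_{k\text{ old}}(1+4(t-k))\,4^{-(t-k)}\le(R/10)^2.$$
Young levels satisfy $\min\{\kappa_k,1/R\}\ge c_2/R$ for a constant $c_2\le1$. Take $\dot t=-1$ and
$$\dot x_k=-\kappa_k\bar x_k-\frac{x_k-\bar x_k}R-\frac{c_2}R\,e_k\,\mathbf 1\{k\text{ old}\}.$$
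Since $\|x-\bar x\|\le R$, this direction has norm $O(\Lambda)$. Along it, $\mathcal E_k$ has derivative $-\kappa_k\mathcal E_k$. By (5),
$$\langle\rho,\dot\rho\rangle\le-\frac{c_2}R\|\rho_{\rm young}\|^2-\frac{c_2}R\langle\rho_{\rm old},\rho_{\rm old}+v_{\rm old}\rangle\le-\frac{c_2}R\|\rho\|\Big(\|\rho\|-\frac R{10}\Big).$$
As $\|\rho\|\ge R$, the derivative of $\|\rho\|$ is at most $-0.9c_2$. ∎

**Lemma 4.3.** *Let $r=\gamma^4/\Lambda^3$, and let $q^0$ be a point whose eight histories are $\gamma$-wrong. There are a direction $w$ with $\|w\|=O(\Lambda/\gamma)$ and numbers $b_U$ with $\mathbb Eb_U\le-\gamma/4$, such that the upper directional derivative of $F^\circ_U$ along $w$ is at most $b_U$ throughout $\mathbb B(q^0,r)$.*

*Proof.* In each slot, let $(x^0,t^0,\theta^0)$ be the arguments of $G$ at $q^0$, let $a^0$ be the assigned history, and let $R=\|x^0-\mathcal E(a^0,t^0)\|$. Let $(x,t,\theta)$ be the arguments at a point of the ball, and let $a$ attain the minimum in $G$ there. Comparing $a$ with $a^0$ and using (4),
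$$(M-C)\|x-\mathcal E(a,t)\|\le(M+C)\|x-\mathcal E(a^0,t)\|.$$
For large $M$, this yields
$$\|x^0-\mathcal E(a,t^0)\|\le1.001R+5\Lambda r.\tag{6}$$
We may bound the derivative of $G$ by keeping $a$ fixed, or by moving it within $\mathcal A$. Use the first of the following cases that applies. In the first three, only one slot moves and the clock stays fixed.

*Case 1: some slot has $t^0>T+3$.* Consider the vector field $\dot t=-1$, $\dot x_k=-\kappa_k\bar x_k$. By (5) it increases no distance $\|x-\mathcal E(a,t)\|$. It does not increase $\Psi$, and it decreases the first term of $G$ at rate $4$. The field is $O(1)$-Lipschitz: its constant in $x$ is $2$, and the $t$-derivative of $\kappa_k\bar x_k$ has norm at most $2|\omega''(t-k)|$. Freezing it at $q^0$ gives derivative at most $-4+O(r)$.

*Case 2: some slot has $R\ge\gamma^3$.* By (6), Lemma 4.2 at $(x^0,t^0)$ applies to $a$. On the ball, the gradient of $\|x-\mathcal E(a,t)\|$ is $O(\Lambda^2/\gamma^3)$-Lipschitz. So the derivative of $G$ is at most $4-Mc+O(M\Lambda^3r/\gamma^3)$. This is at most $-1$ when $M$ is large and $\gamma$ is small.

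In the remaining cases, (6) and (3) show that every slot satisfies
$$2^{\bar t}|a-a^0|\le C\gamma^3.\tag{7}$$
For $t<-T$, this holds simply because $\gamma\ge1/T$.

*Case 3: some slot has $|t^0-t^*(\theta^0)|\ge1/2$.* Move $t$ toward $t^*$ at unit speed, with $\dot x=\dot t\,\partial_t\mathcal E(a^0,t^0)$. By (2) and (7), the derivative is at most $-4+3+O(\gamma^3)$.

*Case 4: none of the above.* Let $A=10^4/\gamma$ and $\dot\theta=1$. In each slot, let $\dot t=(t^*)'(\theta^0)$ and $j=\lfloor t^0\rfloor$. If $j\in[T]$, move the $j$th block of $a$ with velocity $\dot a_j=A(\bar U_j-a_j)$, where $\bar U_j$ is the witness for $a^0$. Keep the other blocks fixed. This motion stays in $\mathcal A$. Let $\dot x$ be the velocity of $\mathcal E$ at $(a^0,t^0)$ under the same rule. These choices define $w$, independently of $U$.

By (2) and (7), the velocities of $x$ and $\mathcal E(a,t)$ differ by $O(A\gamma^3)=O(\gamma^2)$. The term $4|t-t^*|$ has derivative $O(r)$. It remains to treat $\beta\Psi$.

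For $j'\ne j$ we have $s'(t-j')=O(r)$, and $s(t-j')=O(r^2)$ for $j'>j$, with only $j'=j+1$ possibly nonzero. So if $j\notin[T]$, then $\Psi$ has derivative $O(r)$. If $j\in[T]$, convexity shows that $\ell_j$ has derivative at most $A(\|U_j(a)-\bar U_j\|-\ell_j)$. Evaluating $s,s'$ at $t-j$, we have $2s'-As\le12\sqrt s-As\le36/A$. Together with (7), this bounds the derivative of $\Psi$ by
$$\frac{72}A+A\|U_j(a^0)-\bar U_j\|+O(\gamma^2),$$
whose expectation is at most $72/A+O(\gamma^2)$.

Finally, consider the term $\beta'\Psi$. If $\beta'(\theta)>0$, then $t^*(\theta)=0$, so $t<1$ and $\Psi=0$. Hence this term is never positive. Moreover, some slot is in its second interval with $u\in[1/4,3/4]$. In that slot $\beta'\le-1/T'$ and $t>T+1$ throughout the ball, so by (7),
$$\Psi(a,t)=\sum_{j'}\ell_{j'}(a)\ge\gamma T-\sum_{j'}\|U_{j'}(a^0)-\bar U_{j'}\|-O(\gamma^3).$$
Summing over the slots gives $\mathbb Eb_U\le-\gamma/2+576/A+O(\gamma^2)\le-\gamma/4$. ∎

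*Proof of Proposition 4.1.* Let $L_0=O(\Lambda)$ bound the Lipschitz constant of $F_U^\circ$, and put $\mu=r/(7L_0)$. Apply the regularization of Lasry and Lions (1986):
$$F_U(q)=\sup_y\inf_z\Big\{F_U^\circ(z)+\frac{\|z-y\|^2}{4\mu}-\frac{\|q-y\|^2}{2\mu}\Big\}.$$
This function is $L_0$-Lipschitz and satisfies $0\le F_U\le F^\circ_U$. Also, $F_U+\|q\|^2/(2\mu)$ is a supremum of affine functions. On the other hand, $F_U-\|q\|^2/(2\mu)$ is the supremum over $y$ of a concave function of $y$ minus $\|y-2q\|^2/(4\mu)$, and is therefore concave. So $F_U$ is $1/\mu$-smooth.

The optimizations can be restricted to $\|y-q\|\le2\mu L_0$ and $\|z-y\|\le4\mu L_0$. Translating $y$ and $z$ together with $q$, Lemma 4.3 gives $\langle\nabla F_U(q^0),w\rangle\le b_U$. Hence $\|\nabla\mathbb EF_U(q^0)\|\ge\gamma/(4\|w\|)\ge1/\Gamma$. ∎

### 4.2 A cover whose defects are hard to find

From now on $n$ is sufficiently large. Let $V=n^{4n}$ and $K=n^2$. A *path* is an ordering $v_0,\dots,v_{V-1}$ of $[V]$ with $v_0=1$. A *query* asks for the successor or predecessor of a vertex. The *final query* is the one asking for the successor of $v_{V-1}$.

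**Lemma 4.4.** *Each path defines a $C$-Lipschitz map $\Omega:\mathbb R^K\to\mathbb B^K$, which a fixed algorithm evaluates with at most $12$ queries. If the evaluation at $z$ does not make the final query, then $\|\Omega(z)-z\|>10^{-4}$.*

*Proof.* Since $K\gg\log V$, we can fix unit vectors $b_v\in\mathbb R^K$ with pairwise inner products at most $0.01$ in absolute value. Let $\pi(t)$ interpolate linearly between the points $\pi(j)=b_{v_j}$, and be constant for $t\le0$ and for $t\ge V-1$. Put $r=\min\{2,\ 100\,\mathrm{dist}(z,\pi)\}$.

If $r<2$, let $\pi(t)$ be a nearest point to $z$, with $t\in[0,V-1]$, and let $j^*$ be an integer nearest to $t$. Then
$$\langle z,b_{v_{j^*}}\rangle\ge0.47,\qquad\langle z,b_{v_j}\rangle\le0.03\ \text{ whenever }|j-t|\ge1.$$
Let $\bar\jmath$ be the average of $j$ with weights $[\langle z,b_{v_j}\rangle-1/4]_+$. It lies in $[\lfloor t\rfloor,\lceil t\rceil]$ and is locally $O(1)$-Lipschitz. Define
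$$\Omega(z)=\begin{cases}\pi(\bar\jmath+4-8r),&r\le1,\\(2-r)\,\pi(\bar\jmath-4)+(r-1)\,\pi(0),&1\le r\le2.\end{cases}$$
For $r=2$ this is just $\pi(0)$. The map is continuous and locally $O(1)$-Lipschitz, hence $O(1)$-Lipschitz. To evaluate it, find a vertex maximizing $\langle z,b_v\rangle$ and walk six steps each way, stopping at the ends of the path. This piece of the path determines $r$ and $\Omega(z)$.

Suppose the walk avoids the final query and $\|\Omega(z)-z\|\le10^{-4}$. If $\Omega(z)$ lies on $\pi$, then $r\le0.01$. This excludes $r=2$, and also excludes $r>1$ with $\bar\jmath\le4$. In the remaining cases, either $r\le0.01$, or $r>1$ and $\bar\jmath>4$. In both, $\Omega(z)$ is a convex combination of vectors $b_{v_j}$ with $j\ne j^*$. So $\langle\Omega(z),b_{v_{j^*}}\rangle\le0.01$, a contradiction. ∎

**Lemma 4.5.** *Let $6K\le D\le n^{60}$. Each path defines weights $\chi_l:\mathbb R^D\to[0,1]$ and cells $\nu_l:\mathbb R^D\to\mathbb Z^D$, for $l\in[6K]$, which a fixed algorithm evaluates with $O(\log n)$ queries, such that:*

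1. *If $\nu_l(y)=\nu_l(y')$, then $\|y-y'\|_\infty\le3$.*
2. *For any vectors $c_\nu$ of norm at most $2$, the map $y\mapsto\chi_l(y)\,c_{\nu_l(y)}$ is $\exp(O(\log^2n))$-Lipschitz.*
3. *If the evaluation at $y$ does not make the final query, then $\chi_l(y)=1$ for some $l$.*

*Proof.* We first round most coordinates to integers, in a continuous way.

Let $\alpha=1/(50D^2K)$. Choose unit vectors $g_1,\dots,g_D\in\mathbb R^K$ such that, for every unit $u$, fewer than $2K$ indices satisfy $|\langle g_i,u\rangle|\le\alpha$. Random vectors work: a union bound over an $\alpha$-net bounds the failure probability by $(3/\alpha)^K(4\alpha\sqrt K D)^{2K}<1$.

Put $\zeta=\alpha/(10^6\sqrt K)$. Let $\mathcal R:\mathbb R\to\mathbb R$ round to the nearest integer, except within $\zeta$ of a half-integer, where it interpolates linearly. For $u\in\mathbb B^K$, define $y^u$ by
$$y^u_i=\mathcal R\big(y_i+\tfrac14\langle g_i,u\rangle\big).$$
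Then $y^u_i\in[\lfloor y_i\rfloor,\lceil y_i\rceil]$. In particular, integer coordinates do not move.

Fix $k\ge6K$. Call $(y,u)$ *bad* if $y$ has at most $k$ noninteger coordinates and $y^u$ has more than $2k/3$. Suppose $(y,u)$ and $(\tilde y,\tilde u)$ are bad and $\|y-\tilde y\|_\infty\le\zeta$.

If $\tilde y^{\tilde u}_i$ is not an integer, then $\tilde y_i$ is at least $1/4-\zeta$ from the integers, so $y_i$ is not an integer either. Thus the noninteger coordinates of $y^u$ and of $\tilde y^{\tilde u}$ all lie among those of $y$, and more than $k/3\ge2K$ of them are shared. In a shared coordinate, both arguments of $\mathcal R$ are within $\zeta$ of a half-integer. It is the same half-integer, because the arguments differ by at most $1/2+\zeta$. Hence $|\langle g_i,u-\tilde u\rangle|\le12\zeta$ there, and so $\|u-\tilde u\|\le12\zeta/\alpha$.

It follows that any two bad pairs satisfy $\|u-\tilde u\|\le12\zeta/\alpha+2\|y-\tilde y\|_\infty/\zeta$. Define $\Phi:\mathbb R^D\to\mathbb R^K$ by
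$$\Phi_j(y)=\inf_{(\tilde y,\tilde u)\text{ bad}}\big\{\tilde u_j+2\|y-\tilde y\|_\infty/\zeta\big\},$$
or by $\Phi=0$ if no pair is bad. This map does not depend on the path and is $n^{O(1)}$-Lipschitz. Every bad pair satisfies $\|\Phi(y)-u\|\le12\sqrt K\zeta/\alpha<10^{-4}$. By Lemma 4.4, the pair $(y,\Omega(\Phi(y)))$ is therefore not bad, unless evaluating $\Omega$ makes the final query.

Apply the map $y\mapsto y^{\Omega(\Phi(y))}$ successively for $k=D,\ \frac23D,\ (\frac23)^2D,\dots$, as long as $k\ge6K$. This takes $O(\log n)$ rounds. The result $z$ is an $\exp(O(\log^2n))$-Lipschitz function of $y$, and $\|z-y\|_\infty\le1$. Unless the final query was made, $z$ has fewer than $6K$ noninteger coordinates.

We finish with equally spaced thresholds, as in Chen et al. (2009). For $t_l=l/(6K+1)$, let
$$\nu_l=(\lfloor z_i-t_l\rfloor)_{i\le D},\qquad\chi_l=\min\Big\{1,\ 2(6K+1)\min_i\mathrm{dist}(z_i,\,t_l+\mathbb Z)\Big\}.$$
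Item 1 is immediate. Item 2 holds because $\chi_l$ is Lipschitz in $z$ and vanishes on the cell boundaries. For item 3, a noninteger coordinate makes $\chi_l<1$ for at most one $l$, and an integer coordinate does so for none. ∎

### 4.3 A system that needs many samples

**Proposition 4.6.** *There are $m\le n^{54}$, $T=\Theta(n\log^3n)$ and a random, finitely supported distribution over systems with the following property. If an estimator sees $n$ systems drawn from it and outputs eight histories, then with probability at least $0.9$ all eight are $\gamma$-wrong, where $\gamma=n/(2T)$.*

**The game.** Set
$$S=2n,\quad\eta=n^{-3},\quad\tau=n^{-9},\quad P=n^{50},\quad m'=n^{51},\quad m=6Km',\quad\vartheta_i=5\tau(S+1-i).$$
Stage $i\in[S]$ has three variables, $h_i=(p_i,y_i,\mu_i)$, chosen in this order.

| Variable | Meaning | Range | Tolerance |
|---|---|---|---|
| $p_i\in\mathbb R^{i-1}$ | declared statuses | $1$ | $\tau$ |
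| $y_i\in\mathbb R^m$ | reported vector | $3n$ | $1/2$ |
| $\mu_i\in\mathbb R$ | declared score | $18n^2$ | $\tau$ |

Each variable has norm at most twice its range. An assignment of all the variables is denoted by $h$. Let $Q=\exp(C\log^2n)$ with $C$ large, and write $\|h\|_i=\max_{k\le i}Q^{i-k}\|h_k\|_\infty$.

Draw a uniformly random path. At stage $i$, apply Lemma 4.5 with $D=n^{60}$ to the vector
$$\tfrac{10}\tau\,(Q^{i-1}h_1,\dots,Qh_{i-1},p_i),$$
padded with zeros. A *node* is a triple $(i,l,\nu)$. It is *active* at $h$ if $\nu_l=\nu$ and $\chi_l>0$ at stage $i$. Only finitely many nodes are ever active.

For each node, independently, draw a uniformly random orthonormal family $u,z^1,\dots,z^P$ in $\mathbb R^{m'}$, called its *frame*. A *member* $\xi\in[P]$ holds the vector $c^\xi=u+\eta z^\xi$. An auxiliary *ideal* member $\xi=0$ holds $c^0=u$. For $0\le\xi\le P$, let
$$W_i^\xi=\big(\chi_l\,c^\xi_{(i,l,\nu_l)}\big)_{l\in[6K]}\in\mathbb R^m,\qquad\text{so that }\|W_i^\xi\|\le3n.$$
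Define recursively the *mismatch* $g_i^\xi$, the *status* $e_i^\xi$ and the *visibility* $\psi_i^\xi$ by
$$g_i^\xi=\|e^\xi_{<i}-p_i\|_\infty,\qquad e_i^\xi=\min\big\{\vartheta_i,\ \max\{g_i^\xi,\ \langle y_i,W_i^\xi\rangle-\mu_i\}\big\},\qquad\psi_i^\xi=\min\big\{1,\ [\vartheta_i-g_i^\xi]_+/\tau\big\},\tag{8}$$
where $g_1^\xi=0$. The *targets* of member $\xi$ for $p_i$, $y_i$ and $\mu_i$ are
$$e^\xi_{<i},\qquad\psi_i^\xi W_i^\xi,\qquad\psi_i^\xi\langle y_i,W_i^\xi\rangle.$$
Each target depends only on earlier variables and has norm at most the corresponding range.

By induction, $e^\xi_{\le i}$ and the targets of stage $i$ are coordinatewise $Q$-Lipschitz for $\|\cdot\|_i$. Indeed, the hypothesis for stage $i-1$ makes $e^\xi_{<i}$ $1$-Lipschitz for $\|\cdot\|_i$, so $g_i^\xi$ is $2$-Lipschitz. By Lemma 4.5, $W_i^\xi$ is $\exp(O(\log^2n))$-Lipschitz, with a constant independent of $Q$. It suffices to take $Q$ large enough.

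Call a node of stage $i$ *open* to $\xi$ if it is active at some $h$ with $g_i^\xi(h)<\vartheta_i$. We record two facts.

**(a)** Given the path, the statuses and targets of $\xi$ depend only on its vectors at open nodes. Which nodes of stage $i$ are open depends only on its vectors at open nodes of earlier stages. This follows by induction, since $g_i^\xi\ge\vartheta_i$ forces $e_i^\xi=\vartheta_i$ and $\psi_i^\xi=0$.

**(b)** If a node of stage $i$ is open to $\xi$ and active at $h$, then $g_i^\xi(h)<\vartheta_i+\tau$. This follows from Lemma 4.5(1) and the Lipschitz bound on $g_i^\xi$.

**Samples.** A sample consists of a uniform member $\xi\in[P]$ and a random subset of the path's edges, each kept independently with probability $1-n^{-3}$. For each target, restrict member $\xi$'s version to those values of the earlier variables at which the kept edges answer all the queries needed to compute it. Extend each coordinate by McShane's formula $\inf_{h'}\{Y(h')+Q\|h-h'\|_i\}$, using zero if the set is empty. Then project onto the ball whose radius is the range. These are the sample's targets. They are $Q^2$-Lipschitz from $\|\cdot\|_i$ to the Euclidean norm.

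We convert the targets into a system by writing each variable in digits, padding to $\mathbb R^m$ where needed. A variable with range $\rho$, tolerance $\tau'$ and target $Y$ is represented as $\rho\sum_{q=0}^{q^*-1}2^{-q}b_q$, where $b_q\in\mathbb B^m$ and $q^*=\lceil\log_2(\rho/\tau')\rceil$. The target of $b_q$ is the projection onto $\mathbb B^m$ of
$$2^q\Big(Y/\rho-\sum_{q'<q}2^{-q'}b_{q'}\Big).$$
This representation has two properties.

**(c)** Changing $Y$ by a vector of norm $z$ changes each digit target by at most $z/\tau'$.

**(d)** If every digit is within $1/2$ of its target, then the variable is within $\tau'$ of $Y$. Indeed, by induction the error after $q$ digits is at most $2^{-q}\rho$, so the projection has no effect.

Place all the digits, in order, at positions $J,2J,3J,\dots$ of a history, where $J=\lceil\log_2(2Q^5)\rceil$. The other positions have target zero and are never read. A digit target has Lipschitz constant at most $Q^{5k}\le2^{Jk}2^{-k}$ in the digit $k$ places before it. Summing over $k$ shows that we obtain a system, of length $T=\Theta(n\log^3n)$. For a fixed path and fixed frames, only finitely many systems occur.

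*Proof of Proposition 4.6.* Condition on the estimator's internal randomness and on the sampled members. For an output history, let $\bar U_j$ be the digit targets of the ideal member.

*Step 1: with probability at least $0.98$, no output history makes the final query.* Condition also on all the frames and on the $n$ sets of kept edges. These determine the sampled systems, and hence the output.

The number $Z$ of edges missing from all $n$ sets is binomial with mean $(V-1)n^{-3n}$, so $Z\ge n^{10}$ with probability $1-o(1)$. The kept edges form $Z+1$ segments. All paths containing them have equal likelihood, so the $Z$ segments not containing $v_0$ appear in uniformly random order.

Evaluating the game on eight histories takes at most $n^2$ adaptive queries. Each query other than the final one joins at most two segments and leaves the remaining order uniform. So the final query is made with probability at most $n^2/(Z-n^2)=o(1)$.

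*Step 2: fresh samples agree with the ideal member.* Fix the path, the frames, and a history that avoids the final query. The vectors $W_i^\xi-W_i^0$, for $\xi\in[P]$, are orthogonal and have norm at most $3n\eta$. Let
$$\varepsilon_\xi=\max_i|\langle y_i,W_i^\xi-W_i^0\rangle|.$$
Bessel's inequality gives $\mathbb E\varepsilon_\xi^2\le S(6n)^2(3n\eta)^2/P\le n^{-50}$.

The recursion (8) is nonexpansive in $\ell_\infty$. So all mismatches and statuses of $\xi$ are within $\varepsilon_\xi$ of the ideal ones. The three targets of each stage therefore differ from the ideal ones by at most
$$\sqrt S\,\varepsilon_\xi,\qquad3n\eta+3n\varepsilon_\xi/\tau,\qquad\varepsilon_\xi+18n^2\varepsilon_\xi/\tau.$$
In expectation, each is $O(n^{-2})$ times its tolerance. A fresh sample answers all $O(n\log n)$ queries, except with probability $O(n^{-2}\log n)$. By (c), $\mathbb E\|U_j(a)-\bar U_j\|\le1/n\le\gamma^3$ for all $j$.

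*Step 3: the posterior of the hidden vectors.* We now use a different conditioning. Condition on the path, the kept edges, and the vectors of the sampled members at nodes open to them. By (a), this again determines the output. Also by (a), revealing the stages in order shows that the frames remain independent, each uniform subject to its revealed vectors.

Consider a node open to the set $I$ of sampled members. We have $\langle u,c^\xi\rangle=1$, and the Gram matrix of $(c^\xi)_{\xi\in I}$ is $\mathbf 1\mathbf 1^\top+\eta^2\,\mathrm{Id}$. So the projection of $u$ onto their span is
$$\hat u=\frac1{|I|+\eta^2}\sum_{\xi\in I}c^\xi.\tag{9}$$
The remainder $u-\hat u$ has norm at most $1$ and is rotationally symmetric in a subspace of dimension at least $m'-n$. Define $\hat W_i$ like $W_i^0$, with $\hat u$ in place of $u$. Then $\langle y_i,W_i^0-\hat W_i\rangle$ has conditional second moment at most $36n^2/(m'-n)$. By Chebyshev's inequality, with probability at least $0.98$,
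$$|\langle y_i,W_i^0-\hat W_i\rangle|\le\tau\quad\text{at all stages of all eight histories.}\tag{10}$$

*Step 4: each successful stage uses up a member.* Assume the events of Steps 1 and 3, and fix an output history. Call a stage *successful* if its three variables are within tolerance of their ideal targets.

At a successful stage $i$, we have $g_i^0\le\tau$, so $\psi_i^0=1$. Writing $q=\langle y_i,W_i^0\rangle$, it follows that
$$|\mu_i-q|\le\tau,\qquad e_i^0\le\tau,\qquad q\ge\|W_i^0\|^2-\tfrac12\|W_i^0\|\ge\tfrac12.$$
The last step uses $\|W_i^0\|\ge1$, which holds by Lemma 4.5(3).

Let $I_i$ be the set of sampled members to which at least one active node of stage $i$ is open. We claim that some $\xi\in I_i$ has $e_i^\xi=\vartheta_i$. Otherwise, every $\xi\in I_i$ satisfies $g_i^\xi<\vartheta_i$ and $\langle y_i,W_i^\xi\rangle<q+\tau+\vartheta_i$. In particular, every active node is open to exactly the sampled members in $I_i$. By (9) and (10),
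$$q\le\frac{|I_i|}{|I_i|+\eta^2}\,(q+\tau+\vartheta_i)+\tau.$$
This implies $\eta^2/(4n)\le2\tau+\vartheta_1\le14n^{-8}$, which is false for large $n$. The claim follows.

Let $\xi$ be such a member, and let $i'>i$ also be successful. The $i$th coordinate of $p_{i'}$ is at most $e_i^0+\tau\le2\tau$. Hence
$$g^\xi_{i'}\ge\vartheta_i-2\tau\ge\vartheta_{i'}+3\tau,$$
and $\xi\notin I_{i'}$ by (b). Distinct successful stages thus yield distinct sampled members, so at most $n$ of the $2n$ stages are successful.

By (d), each other stage has a digit more than $1/2$ from its ideal target. Therefore $\sum_j\|a_j-\bar U_j\|\ge n/2=\gamma T$. Together with Step 2, this shows that the history is $\gamma$-wrong. ∎

### 4.4 Proofs of Theorems 3.1–3.3

Combine Propositions 4.1 and 4.6, and multiply the losses by $\Gamma$. We obtain an absolute constant $C_0$ for which the following holds.

**Corollary 4.7.** *For every $n_0\ge C_0$ there is a random problem in dimension at most $n_0^{C_0}$ with these properties. Its losses are nonnegative, $\log^{C_0}n_0$-Lipschitz and $\log^{C_0}n_0$-smooth, and satisfy $F(0)\le n_0\log^{C_0}n_0$. Every estimator with at most $n_0$ samples has $\|\nabla f(\hat x)\|\ge1$ with probability at least $0.9$.*

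*Proof of Theorem 3.2.* We use a direct sum, as in finite-sum lower bounds (Fang et al., 2018). Set
$$\Gamma=\log^{C_0}N,\qquad B=\Big\lfloor\Big(\frac L{6\Gamma\epsilon}\Big)^2\Big\rfloor,\qquad n_0=\Big\lfloor\frac{\Delta HB}{L^2}\Big\rfloor.$$
The assumptions give $B\ge1$ and $N/(144\Gamma^2)\le n_0\le N$, with $n_0\ge C_0$. Take $B$ independent copies of the problem in Corollary 4.7, on separate blocks $x^1,\dots,x^B$. To draw a loss, choose a uniform block $b$, draw $F$ from its problem, and return
$$x\mapsto\frac\Delta{\Gamma n_0}\,F\Big(\frac{Ln_0}\Delta\,x^b\Big).$$
This loss is nonnegative, $L$-Lipschitz, $HB$-smooth, and at most $\Delta$ at the origin. Each block is chosen with probability $1/B$. So the objective is $H$-smooth, and the mean-squared smoothness constant is at most $H\sqrt B\le HL/\epsilon$.

Suppose $n\le Bn_0/2$, and condition on the chosen blocks. At least half of the blocks receive at most $n_0$ samples. Data from other blocks is independent of a given block's problem. So Corollary 4.7 applies to each such block, and its part of $\nabla f(\hat x)$ has norm at least $L/(\Gamma B)$ with probability at least $0.9$.

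By Markov's inequality, with probability at least $0.8$ this happens for at least $B/4$ blocks. In that event,
$$\|\nabla f(\hat x)\|\ge\frac L{2\Gamma\sqrt B}\ge3\epsilon.$$
Finally, $Bn_0/2\ge cNL^2/(\epsilon^2\Gamma^4)$ and $d\le BN^{C_0}$. Averaging over the random problem yields a fixed one. ∎

*Proof of Theorem 3.1.* Apply Theorem 3.2 with $H=\epsilon/\delta$ for Goldstein stationarity, and with $H=2\sqrt{\lambda\epsilon}$ for $(\lambda,\epsilon)$-stationarity. By (1), the corresponding stationarity measure is at least $2\epsilon$ whenever $\|\nabla f(\hat x)\|\ge3\epsilon$. ∎

*Proof of Theorem 3.3.* Set $\Gamma=\log^{C_0}N_d$, $B=\lfloor(\sigma/(6\Gamma\epsilon))^2\rfloor$ and $n_0=\lfloor N_d\epsilon^2B/\sigma^2\rfloor$. Since $n_0\le d^{1/C}$, one copy of the problem in Corollary 4.7 fits in $\mathbb R^d$. Let the loss be zero with probability $1-1/B$, and otherwise be
$$x\mapsto\frac{\Delta B}{\Gamma n_0}\,F\Big(\frac{\sigma n_0}{\Delta\sqrt B}\,x\Big).$$
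Its gradient has second moment at most $\sigma^2$. The gap is at most $\Delta$, and the objective has smoothness at most $\sigma^2n_0/(\Delta B)\le H$.

If $n\le Bn_0/10$, then with probability at least $0.9$ there are at most $n_0$ nonzero samples. So with probability at least $0.81$, we have $\|\nabla f(\hat x)\|\ge\sigma/(\Gamma\sqrt B)\ge3\epsilon$. Since $Bn_0\ge cN_d\sigma^2/(\epsilon^2\Gamma^4)$, the theorem follows. ∎

## 5 Discussion

We showed that the single-pass rates for nonconvex stationarity are statistically optimal up to logarithms, already in polynomial dimension. Kornowski (2026) observed that nonsmooth nonconvex optimization resembles nonsmooth convex optimization, in that gradient noise does not affect the rate. Our result extends this analogy. In both settings a single rate describes exact gradient queries, stochastic gradient queries, and samples.

Several gaps remain. The exponent $C$ produced by our proof is large, and we have not tried to reduce it. The true dependence on the dimension therefore lies somewhere between $d^{1/C}$ and $d$. We lose polylogarithmic factors, and we need $L/\epsilon$ to exceed one such factor. Finally, our $\epsilon^{-3}$ bound is for mean-squared smoothness, and we do not prove it when every individual loss is $\bar H$-smooth.

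**Statement on AI use.** This paper was produced by an AI system. Its proofs have not been refereed or machine-checked.
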